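\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\diver}{div}

\title{\textbf{A Short Proof of Sharp Nonuniqueness in the Transport Equation
with Sobolev Velocity Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bru\`e, Colombo and Kumar proved that nonnegative solutions $\rho\in C_tL^r_x$ of
the transport equation with a divergence-free velocity field
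$\bs u\in C_tW^{1,p}_x$ can be nonunique in the sharp range
$\frac1p+\frac{d-1}{dr}>1$. We give a short and elementary proof of their theorem.

The velocity field and the density are explicit series, built on nested cubes whose
side lengths are given by a scalar recursion. No fixed point argument is needed.
The field is continuous, and it can be taken of class $C^\alpha$ in space for any
prescribed $\alpha<1$.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the \emph{incompressible transport equation} on
$[0,1]\times\R^d$:
\begin{equation}\label{TE}\tag{TE}
\begin{cases}
\partial_t\rho+\bs u\cdot\nabla\rho=0,\\
\diver\bs u=0,\\
\rho(0,\cdot)=\rho_0 .
\end{cases}
\end{equation}
As usual, $\rho\in C([0,1];L^r(\R^d))$ is called a solution if $\rho\bs u$ is
integrable and
\begin{equation}\label{weak}
\int\rho(t)\,\phi\,dx-\int\rho_0\,\phi\,dx
=\int_0^t\!\!\int\rho\,\bs u\cdot\nabla\phi\,dx\,d\tau
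\qquad\text{for all }t\in[0,1],\ \phi\in C_c^\infty(\R^d).
\end{equation}

For $\bs u\in L^1_tW^{1,p}_x$, the theory of DiPerna and Lions \cite{DL89} gives
uniqueness in $L^\infty_tL^r_x$ when $\frac1p+\frac1r\le1$. Bru\`e, Colombo and
De~Lellis \cite{BCDL21} found that nonnegative solutions are unique in a larger
range. Bru\`e, Colombo and Kumar \cite[Theorem 1.1]{BCK24} then showed that this
larger range is optimal, by proving the following result.

\begin{theorem}\label{thm:main}
Suppose that $d\ge2$ and that $p,r\in[1,\infty)$ satisfy
\begin{equation}\label{range}
\frac1p+\frac{d-1}{dr}>1 .
\end{equation}
There is a compactly supported, divergence-free field
$\bs u\in C([0,1];W^{1,p}\cap L^{\frac r{r-1}}(\R^d;\R^d))$ for which \eqref{TE}
has two different nonnegative solutions in $C([0,1];L^r(\R^d))$ with the same
initial datum.
\end{theorem}

Here $\frac r{r-1}=\infty$ if $r=1$. The purpose of this paper is to give a simpler
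proof of Theorem~\ref{thm:main}. The proof is self-contained, and the results quoted
in this introduction serve only as context.

\begin{remark}[Sharpness]
Uniqueness of nonnegative solutions under the strict inequality opposite to
\eqref{range} is \cite[Theorem 1.5]{BCDL21}. On the torus, R.~Colombo and Sorella
\cite{CS26} and, independently, Huysmans \cite{Huy26} have extended it to signed
solutions and to the case of equality, apart from the pair $(p,r)=(d,1)$.
\end{remark}

\subsection{Convex integration}

The first counterexamples with Sobolev fields are due to Modena and Sz\'ekelyhidi
\cite{MS18}. Their convex integration scheme was extended to the range
$\frac1p+\frac1r>1+\frac1d$ in \cite{MSa20}, and to positive solutions in
\cite{BCDL21}. The scheme of \cite{CCK25} goes somewhat beyond this range, but does
not cover \eqref{range}.

\subsection{Nested cubes and fixed points}

Kumar \cite{Kum24} built a field in $C_tW^{1,p}_x$, $p<d$, that collapses a cube
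onto a Cantor set by translating small cubes rigidly. The resulting solution is a
singular measure. To keep the solution in $L^r$, the authors of \cite{BCK24} add two
ideas. A cube is compressed before it is moved, by a rescaled copy of the whole
construction, and different cubes are treated at different times. The field and the
density are then obtained as fixed points in weighted spaces of sequences. To our
knowledge this is the only earlier proof in the whole range \eqref{range}.

R.~Colombo and Kumar \cite{CK26} let many generations of nested cubes move at once,
in order to prove the sharpness of the Osgood condition. They too use a fixed point
argument to obtain absolutely continuous solutions.

\subsection{Our approach}

We keep the mechanism of \cite{BCK24}: cubes are compressed, translated and
decompressed, and they take turns. The nested cubes come from \cite{Kum24}, and a
superposition of the motions of all generations is used in \cite{CK26}. Two things
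are new.

\begin{enumerate}[label=(\arabic*)]
\item \emph{The side lengths are prescribed explicitly.} We follow one family of
nested cubes during the whole time interval. The formulas \eqref{def:s} and
\eqref{def:a} give each side length as a smooth function of time, and the field and
the density are read off from the cubes. This replaces the fixed point arguments of
\cite{BCK24}, together with the estimates in $W^{-1,q}$ and the matching conditions
between time intervals.

\item \emph{The number of turns is independent of the number of subcubes.} In
\cite{BCK24} each subcube has its own turn, and the speed grows with the generation.
We split the subcubes into a few large groups. This costs nothing in $W^{1,p}$ or in
$L^r$, and it makes the speeds summable. The field is therefore continuous, all
$r\ge1$ are treated at once, and \eqref{weak} follows from the chain rule.
\end{enumerate}

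As a by-product, for any given $\alpha<1$ the field in Theorem~\ref{thm:main} can be
chosen in $C_tC^\alpha_x$ (Remark~\ref{rmk:holder}). In \cite{BCK24}, H\"older
continuity is stated only for the example with densities in $L^\infty_tL^1_x$.

\subsection{Structure of the paper}

Section~\ref{sec:cubes} defines the moving cubes. The vector field is constructed in
Section~\ref{sec:field} and the density in Section~\ref{sec:density}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:block} contains the standard building block.

\section{Asynchronous evolution of nested cubes}\label{sec:cubes}

\subsection{Overview of the construction}

Let $Q=[-\frac12,\frac12]^d$. We divide $Q$ into $N^d$ equal cubes, its children,
then divide each child in the same way, and so on. A cube of generation $j$ always
carries the mass $N^{-jd}$, while its side varies between $N^{-j}$ and $(NK)^{-j}$.

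An incompressible field cannot dilate a cube. However, if the children are small
enough, it can translate each of them as the dilation would. So we let a cube change
size only while all its children are at their minimal size. The children shrink
beforehand and recover afterwards, and these two changes are prepared in the same
way by the next generation.

The children are split into $n$ colors, which change size at different times. As a
result, only a fraction $n^{-j}$ of generation $j$ is active at any time. The price
is that generation $j$ has only a time of order $(3n)^{-j}$ for each change of size.

\subsection{The sharp range: choice of the parameters}

Multiplying \eqref{range} by $pdr$ and rearranging, we find that it is equivalent to
\begin{equation}\label{range2}
d(p-1)(r-1)<d-p .
\end{equation}
For an integer $K\ge2$, put $n\coloneqq\lfloor K^{d(r-1)}\rfloor+1$ and
$M\coloneqq3n$. Then $2\le n\le2K^{d(r-1)}$, so
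\[
\frac{(MK)^p}{nK^d}=3^pn^{p-1}K^{p-d}\le6^pK^{d(p-1)(r-1)-(d-p)} .
\]
By \eqref{range2} we can fix $K$ so large that the right-hand side is less than $1$.
Finally, let $N$ be any multiple of $n$ larger than $M$, for instance $N=4n$. We
have obtained
\begin{equation}\label{param}
\frac MN<1,\qquad\frac{(MK)^p}{nK^d}<1,\qquad\frac{K^{d(r-1)}}n<1 .
\end{equation}
These three ratios will control $\bs u$ in $L^\infty$, $\nabla\bs u$ in $L^p$ and
$\rho$ in $L^r$, respectively. Constants denoted by $C$ may depend on $d,p,r$ and on
these parameters, but not on the time or on the generation.

\subsection{Time schedule and side lengths}

Let $D$ be the set of centers of the $N^d$ cubes of side $1/N$ that tile $Q$. Fix a
coloring $k\colon D\to\{1,\dots,n\}$ that takes each value exactly $N^d/n$ times.
The cubes of generation $j\ge0$ will be indexed by words $w\in D^j$. We write
$\emptyset$ for the empty word, and $wz$ for the word $w$ followed by the letter
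$z\in D$.

Each word has a \emph{clock} $s_w\colon\R\to\R$, defined by
\begin{equation}\label{def:s}
s_\emptyset(t)\coloneqq1-t,\qquad s_{wz}(t)\coloneqq M|s_w(t)|-k(z).
\end{equation}
We say that $w$ is \emph{active} at time $t$ if $|s_w(t)|<\frac12$. Fix a smooth
function $\eta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-\frac1{2M}]$ and to $0$
on $[\frac1{2M},\infty)$. Put $\psi_w\coloneqq\eta\circ s_w$, and define the
\emph{relative side lengths} by
\begin{equation}\label{def:a}
a_\emptyset\coloneqq1,\qquad
a_{wz}\coloneqq(1-\psi_{wz})\,a_w+\psi_{wz}\,K^{-j-1}\qquad(w\in D^j,\ z\in D).
\end{equation}

\begin{proposition}\label{prop:time}
The functions $a_w$ are smooth. For all $j\ge0$, $w\in D^j$ and $z\in D$, the
following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At any time, at most $n^{-j}N^{jd}$ words of length $j$ are active.
\item We have $K^{-j-1}\le a_{wz}\le a_w\le1$, and $a_{wz}=a_w$ whenever $w$ is
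inactive.
\item We have $|\dot a_w|\le CM^j$. If $\dot a_w(t)\ne0$, then $w$ is active at time
$t$ and $a_{wz}(t)=K^{-j-1}$.
\item We have $a_w(0)=1$, and $a_w(1)=K^{-1}$ if $j\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M=3n$ and $1\le k(z)\le n$, formula \eqref{def:s} gives
\begin{alignat}{3}
|s_w|&\ge\tfrac12 &\quad\Longrightarrow\quad s_{wz}&\ge\tfrac12
 &\quad\Longrightarrow\quad &wz\text{ is inactive and }\psi_{wz}=0,\label{far}\\
|s_w|&\le\tfrac1{2M} &\quad\Longrightarrow\quad s_{wz}&\le-\tfrac12
 &\quad\Longrightarrow\quad &wz\text{ is inactive and }\psi_{wz}=1.\label{near}
\end{alignat}

\textbf{Step 1: Smoothness.} Suppose that $w$ is active at time $t$. By \eqref{far}
all its prefixes are active, and then by \eqref{near} the clocks of its proper
prefixes do not vanish at $t$. Hence $s_w$ is affine near $t$, with slope $\pm M^j$.
On the other hand, $\psi_w$ is locally constant where $|s_w|>\frac1{2M}$, which
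includes all times at which $w$ is inactive. Thus $\psi_w$ is smooth and
$|\dot\psi_w|\le\norm{\eta'}_{L^\infty}M^j$. By \eqref{def:a}, every $a_w$ is smooth.

\textbf{Step 2: Proof of (i) and (ii).} If $wz$ is active, then $w$ is active by
\eqref{far}, and $k(z)$ is the unique integer at distance less than $\frac12$ from
$M|s_w|$. So the number of active words grows at most by the factor $N^d/n$ from one
generation to the next. This proves (i).

By induction, $K^{-j}\le a_w\le1$, and $a_{wz}$ is a convex combination of $a_w$ and
the smaller number $K^{-j-1}$. Together with \eqref{far}, this proves (ii).

\textbf{Step 3: Proof of (iii).} We claim that
\begin{equation}\label{claim}
|\dot a_w|\le|\dot\psi_w| .
\end{equation}
This is clear for $w=\emptyset$. Assume it for $w$. Wherever $\dot a_w\ne0$ we then
have $|s_w|\le\frac1{2M}$, so $w$ is active and $\psi_{wz}=1$ by \eqref{near}.
Therefore $(1-\psi_{wz})\dot a_w\equiv0$, and differentiating \eqref{def:a} gives
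\[
\dot a_{wz}=(K^{-j-1}-a_w)\,\dot\psi_{wz}.
\]
This proves \eqref{claim} for $wz$, and completes the induction. The bound in (iii)
now follows from Step 1. We have also just seen that $\dot a_w\ne0$ forces $w$ to be
active and $\psi_{wz}=1$, whence $a_{wz}=K^{-j-1}$.

\textbf{Step 4: Proof of (iv).} At $t=0$ the empty word is inactive. By \eqref{far}
so are all words, and $a_w(0)=1$ by (ii). At $t=1$ we have $s_\emptyset=0$. By
\eqref{near}, each one-letter word $z$ is then inactive and $a_z(1)=K^{-1}$. By
\eqref{far} and (ii), the same is true of all longer words.
\end{proof}

\subsection{The cubes and their centers}

For $w\in D^j$ and $z\in D$, define the sides, the centers and the cubes by
\begin{equation}\label{def:cubes}
\ell_w\coloneqq N^{-j}a_w,\qquad
c_\emptyset\coloneqq0,\quad c_{wz}\coloneqq c_w+\ell_w\,z,\qquad
Q_w\coloneqq c_w+\ell_w\,Q .
\end{equation}
All of these depend on $t$, and $Q_\emptyset=Q$. The \emph{cells}
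\[
P_{wz}\coloneqq c_{wz}+\frac{\ell_w}N\,Q\qquad(z\in D)
\]
tile $Q_w$. By Proposition~\ref{prop:time}(ii),
\begin{equation}\label{nested}
Q_{wz}\subseteq P_{wz}\subseteq Q_w,\qquad\text{and}\qquad
Q_{wz}=P_{wz}\ \text{ if }a_{wz}=a_w .
\end{equation}
By induction, at each time the cells of a given generation lie in $Q$ and have
disjoint interiors. The same is then true of the cubes of a given generation.

\section{Construction of the vector field $\bs u$}\label{sec:field}

For each $z\in D$, Proposition~\ref{prop:block} provides a smooth divergence-free
field $\bs b_z$, supported in the interior of $2Q$ and equal to $z$ on $Q$. Let
$\lambda_j\coloneqq(NK)^{-j}$, which is a lower bound for the sides in generation
$j$. For $j\ge0$ and $t\in[0,1]$, define
\begin{equation}\label{def:u}
\bs u_j(t,x)\coloneqq\sum_{w\in D^j}\sum_{z\in D}\dot\ell_w(t)\,
\bs b_z\!\left(\frac{x-c_{wz}(t)}{\lambda_{j+1}}\right),
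\qquad\bs u\coloneqq\sum_{j\ge0}\bs u_j .
\end{equation}

\begin{proposition}\label{prop:field}
The series defining $\bs u$ converges uniformly on $[0,1]\times\R^d$ and in
$C([0,1];W^{1,p})$. Its sum is continuous, divergence-free and supported in
$[0,1]\times Q$. Moreover,
\begin{equation}\label{rigid}
\bs u_j(t,x)=\dot\ell_w(t)\,z\qquad
\text{for all }w\in D^j,\ z\in D,\ x\in Q_{wz}(t).
\end{equation}
\end{proposition}

\begin{proof}
Each $\bs u_j$ is smooth in $(t,x)$ and divergence-free. Fix $t$.

\textbf{Step 1: Supports.} Consider the term $(w,z)$ in \eqref{def:u}, and suppose
that $\dot\ell_w(t)\ne0$. By Proposition~\ref{prop:time}(iii), $w$ is active and
$\ell_{wz}(t)=\lambda_{j+1}$. So this term equals $\dot\ell_w(t)z$ on $Q_{wz}(t)$.
Since
\[
2\lambda_{j+1}\le K\lambda_{j+1}=\frac{\lambda_j}N\le\frac{\ell_w(t)}N,
\]
it is supported in the interior of the cell $P_{wz}(t)$, and so it vanishes on all
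other cells of generation $j+1$. Thus the terms of $\bs u_j(t,\cdot)$ have disjoint
supports contained in $Q$. Identity \eqref{rigid} follows; if $\dot\ell_w(t)=0$, both
of its sides vanish.

\textbf{Step 2: Estimates.} By Proposition~\ref{prop:time}(iii) we have
$|\dot\ell_w|\le C(M/N)^j$. As the supports are disjoint,
\begin{equation}\label{sup}
\norm{\bs u_j(t)}_{L^\infty}\le C\Big(\frac MN\Big)^j,\qquad
\norm{\nabla\bs u_j(t)}_{L^\infty}
\le\frac C{\lambda_{j+1}}\Big(\frac MN\Big)^j\le C(MK)^j .
\end{equation}
By Proposition~\ref{prop:time}(i), at most $n^{-j}N^{(j+1)d}$ terms are nonzero at
time $t$. Hence the support of $\bs u_j(t,\cdot)$ has measure at most
$n^{-j}N^{(j+1)d}(2\lambda_{j+1})^d\le(nK^d)^{-j}$, and
\begin{equation}\label{sob}
\norm{\nabla\bs u_j(t)}_{L^p}^p\le C\left(\frac{(MK)^p}{nK^d}\right)^j .
\end{equation}
By \eqref{param}, the bounds on $\norm{\bs u_j(t)}_{L^\infty}$ and
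$\norm{\nabla\bs u_j(t)}_{L^p}$ decay geometrically, uniformly in $t$. Since all the
supports lie in $Q$, the series converges in both senses. The stated properties pass
to the sum.
\end{proof}

\begin{remark}[H\"older regularity]\label{rmk:holder}
Let $0<\alpha<1$. Interpolating between the two bounds in \eqref{sup} gives
$\norm{\bs u_j(t)}_{C^\alpha}\le C(MK^\alpha N^{\alpha-1})^j$. The parameter $N$ was
chosen last and may be as large as we wish. If $N^{1-\alpha}>MK^\alpha$, then
$\bs u\in C([0,1];C^\alpha)$.
\end{remark}

\section{Construction of the density field $\rho$}\label{sec:density}

We spread the mass $N^{-jd}$ uniformly over each cube of generation $j$:
\begin{equation}\label{def:rho}
\rho^j(t,\cdot)\coloneqq\sum_{w\in D^j}a_w(t)^{-d}\,1_{Q_w(t)} .
\end{equation}

\begin{proposition}\label{prop:density}
The sequence $\rho^j$ converges in $C([0,1];L^r(\R^d))$ to a nonnegative function
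$\rho$, with
\[
\rho(0,\cdot)=1_Q,\qquad\rho(1,\cdot)=K^d\sum_{z\in D}1_{z+\lambda_1Q}.
\]
\end{proposition}

\begin{proof}
The centers and the sides are continuous in time and $r<\infty$, so
$\rho^j\in C([0,1];L^r)$. The cubes of one generation have disjoint interiors, so
$0\le\rho^j\le K^{jd}$ a.e.

Fix $t$ and $w\in D^j$. If $a_{wz}=a_w$ for all $z$, then by \eqref{nested} the
children of $Q_w$ tile it, and $\rho^{j+1}=\rho^j$ a.e.\ on $Q_w$. In particular this
happens when $w$ is inactive. On each active cube, both $\rho^j$ and $\rho^{j+1}$
have mass $N^{-jd}$. By Proposition~\ref{prop:time}(i) we get
$\norm{\rho^{j+1}(t)-\rho^j(t)}_{L^1}\le2n^{-j}$, and therefore
\[
\norm{\rho^{j+1}(t)-\rho^j(t)}_{L^r}^r\le2n^{-j}K^{(j+1)d(r-1)}
=C\left(\frac{K^{d(r-1)}}n\right)^j .
\]
The convergence follows from \eqref{param}.

By Proposition~\ref{prop:time}(iv), the equality $a_{wz}=a_w$ holds for all $w$ at
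$t=0$, and for all $w\ne\emptyset$ at $t=1$. Hence $\rho(0,\cdot)=\rho^0(0,\cdot)$
and $\rho(1,\cdot)=\rho^1(1,\cdot)$, which are the functions in the statement.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\bs u$ and $\rho$ be given by Propositions~\ref{prop:field} and
\ref{prop:density}. The field $\bs u$ lies in $C([0,1];W^{1,p})$. It is continuous
and compactly supported, so it also lies in $C([0,1];L^q)$ for every
$q\in[1,\infty]$, and in particular for $q=\frac r{r-1}$.

\medskip
\textbf{Step 1: The centers are integral curves of the partial sums.}
Put $\bs U_j\coloneqq\sum_{i<j}\bs u_i$. Let $w=z_1\dots z_j\in D^j$, and let
$w_i=z_1\dots z_i$ be its prefixes. By \eqref{def:cubes} we have
$c_w=\sum_{i<j}\ell_{w_i}z_{i+1}$. By \eqref{nested}, the point $c_w(t)$ belongs to
$Q_{w_{i+1}}(t)$ for every $i<j$. So \eqref{rigid} gives
\[
\dot c_w(t)=\sum_{i<j}\dot\ell_{w_i}(t)\,z_{i+1}=\bs U_j(t,c_w(t)).
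\]
By the chain rule, the probability measures
$\mu^j_t\coloneqq N^{-jd}\sum_{w\in D^j}\delta_{c_w(t)}$ satisfy
\begin{equation}\label{atoms}
\int\phi\,d\mu^j_t-\int\phi\,d\mu^j_0
=\int_0^t\!\!\int\bs U_j(\tau,\cdot)\cdot\nabla\phi\,d\mu^j_\tau\,d\tau
\qquad\text{for all }\phi\in C_c^\infty(\R^d).
\end{equation}

\textbf{Step 2: $\rho$ is a solution.}
The measure $\mu^j_t$ is obtained from $\rho^j(t)\,dx$ by moving the mass of each
cube to its center, hence by a distance at most $\sqrt d\,N^{-j}$. Together with
Proposition~\ref{prop:density}, this shows that
\begin{equation}\label{limit}
\int f\,d\mu^j_t\longrightarrow\int f\rho(t)\,dx
\qquad\text{for all }f\in C_c(\R^d),\ t\in[0,1].
\end{equation}
Since $\bs U_j\to\bs u$ uniformly, replacing $\bs U_j$ by $\bs u$ in \eqref{atoms}
produces an error that tends to zero. We now apply \eqref{limit} to $f=\phi$ and to
$f=\bs u(\tau,\cdot)\cdot\nabla\phi$, and use dominated convergence in $\tau$. This
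yields \eqref{weak} with $\rho_0=1_Q$.

\medskip
\textbf{Step 3: A second solution.}
Let $\tilde\rho(t,\cdot)\coloneqq1_Q$ for all $t$. The field $\bs u$ is supported in
$Q$ and divergence-free in $\R^d$, so
\[
\int\tilde\rho\,\bs u\cdot\nabla\phi\,dx=\int\bs u\cdot\nabla\phi\,dx=0 .
\]
Thus $\tilde\rho$ also satisfies \eqref{weak} with $\rho_0=1_Q$. Both solutions are
nonnegative and belong to $C([0,1];L^r)$. They are different, because
$\rho(1,\cdot)=K^d>1$ on a set of positive measure. \qed

\section{Building block}\label{sec:block}

It remains to construct the fields $\bs b_z$. Fields of this kind are standard; see
\cite{BCDL21,Kum24,BCK24,CK26}.

\begin{proposition}\label{prop:block}
Let $d\ge2$ and $z\in\R^d$. There is a smooth divergence-free field $\bs b_z$ on
$\R^d$ that is supported in the interior of $2Q$ and equals $z$ on $Q$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth function, supported in the interior of $2Q$ and equal to $1$
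near $Q$. In coordinates, set
\[
(\bs b_z)_i(x)\coloneqq\frac1{d-1}\sum_{m=1}^d
\partial_m\big[\chi(x)\,(z_ix_m-x_iz_m)\big].
\]
The bracket is antisymmetric in $(i,m)$, so $\diver\bs b_z=0$. On $Q$ the sum equals
$d\,z_i-z_i$, so $\bs b_z=z$ there.
\end{proof}

\end{document}
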